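\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the nondegeneracy of low-energy\\
nodal solutions to the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neves and Pistoia recently showed that the symmetric
$O(k)\times O(k)$-invariant solution of the Yamabe equation on $\Sph^{2k-1}$
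with two nodal domains is nondegenerate when $k$ is large. We give a shorter
proof, which also provides the explicit range $k\ge32$. In a logarithmic
coordinate, each mode of the linearized equation is a Schr\"odinger equation
on the line, and the unwanted modes are excluded by finding the signs of
quadratic forms. No estimate for the amplitude of the solution is needed.
The method also gives uniqueness, and nondegeneracy among invariant
functions, for every $k\ge2$.
\end{abstract}

\section{Introduction}

This paper concerns sign-changing solutions of
\begin{equation}\label{eqRn}
 -\Delta u=\frac{n(n-2)}4|u|^{p-1}u,\qquad u\in D^{1,2}(\R^n),\qquad
 p=\frac{n+2}{n-2},\quad n\ge3.
\end{equation}
Stereographic projection turns \eqref{eqRn} into the Yamabe equation of the
round sphere,
\begin{equation}\label{eqSn}
 -\Delta_gv+\frac{n(n-2)}4v=\frac{n(n-2)}4|v|^{p-1}v,\qquad v\in H^1(\Sph^n).
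\end{equation}
The positive solutions form a single conformal orbit \cite{CGS}, but nodal
solutions are abundant. Ding \cite{Ding} and Clapp \cite{Clapp} found them by
equivariant variational methods. Solutions made of many bubbles were built
in \cite{dPMPP,MMW,MM,LiSun}. Fern\'andez and Petean \cite{FP} used a shooting
method to obtain solutions that are constant on the leaves of an
isoparametric foliation, including low-energy ones with two nodal domains.

Given a solution $u$, put $L_u=-\Delta-\frac{n(n+2)}4|u|^{p-1}$. The conformal
invariance of \eqref{eqRn} places in the kernel of $L_u$ the functions
\begin{equation}\label{eq:generators}
 \begin{gathered}
 Z_0=\frac{n-2}2u+z\cdot\nabla u,\qquad \partial_{z_i}u,\qquad
 -2z_iZ_0+|z|^2\partial_{z_i}u,\\
 z_i\partial_{z_j}u-z_j\partial_{z_i}u\qquad(1\le i,j\le n).
 \end{gathered}
\end{equation}
Let $\widetilde{\mathcal Z}_u$ be their span. Following Duyckaerts, Kenig and
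Merle \cite{DKM}, one calls $u$ \emph{nondegenerate} if
$\ker_{D^{1,2}(\R^n)}L_u=\widetilde{\mathcal Z}_u$. For several multi-bubble
families this was verified by Musso and Wei \cite{MW}, by Medina, Musso and
Wei \cite{MMW}, and by Liu and Sun \cite{LiuSun}. Neves and Pistoia \cite{NP}
proved it, in all large odd dimensions, for the symmetric single-node
solution of Definition~\ref{def}, which is not constructed by perturbation.
Our aim is a simpler proof of their theorem. We obtain it with an explicit
threshold in place of their unspecified $k_0$.

\begin{introtheorem}\label{thm:A}
Let $k\ge32$ and $n=2k-1$, and let $u$ be the symmetric single-node solution of
\eqref{eqRn}. A basis of $\ker_{D^{1,2}(\R^n)}L_u$ is given by
\begin{equation}\label{eq:basis}
 \begin{aligned}
 Z_0&=\tfrac{n-2}2u+z\cdot\nabla u,\\
 Z_i&=\partial_{z_i}u,&&1\le i\le n,\\
 Z_{n+i}&=-2z_iZ_0+|z|^2Z_i,&&1\le i\le k,\\
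 Z_{n+k+(i-1)(k-1)+a}&=-z_{k+a}Z_i+z_iZ_{k+a},&&1\le i\le k,\ 1\le a\le k-1.
 \end{aligned}
\end{equation}
In particular, $u$ is nondegenerate, and the kernel has dimension
$k(k+2)=(n+1)(n+5)/4$.
\end{introtheorem}

We now describe the solution. Let $n=2k-1$ with $k\ge2$, and write the points of
$\Sph^n$ as $y=(y',y'')\in\R^k\times\R^k$. A function invariant under
$\Gamma=O(k)\times O(k)$ has the form $v(y)=w(r)$, where
$\cos r=|y'|^2-|y''|^2$. For such functions \eqref{eqSn} reads
\begin{equation}\label{eq:w}
 w''+(k-1)\cot r\,w'+\frac{n(n-2)}{16}\bigl(|w|^{p-1}w-w\bigr)=0,
 \qquad w'(0)=w'(\pi)=0.
\end{equation}
With the pole at $e_{n+1}$ and $z=(z',z'')\in\R^k\times\R^{k-1}$, the
corresponding solution of \eqref{eqRn} is
\begin{equation}\label{eq:u}
 u(z)=\Bigl(\frac2{1+|z|^2}\Bigr)^{\frac{n-2}2}
 w\Bigl(\arccos\Bigl(\frac{8|z'|^2}{(1+|z|^2)^2}-1\Bigr)\Bigr).
\end{equation}

\begin{definition}[\cite{NP}]\label{def}
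The function \eqref{eq:u} is a \emph{symmetric single-node solution} if
$w\in C^2[0,\pi]$ solves \eqref{eq:w} and
\begin{equation}\label{eq:profile}
 w(\pi-r)=-w(r),\qquad w>0\ \text{on }(0,\pi/2),\qquad w'<0\ \text{on }(0,\pi).
\end{equation}
\end{definition}

Such a profile exists for every $k\ge2$ by \cite[Section~4]{FP}, as explained
in \cite[Section~2]{NP}. Our arguments apply to any profile satisfying
Definition~\ref{def}. They also recover the second result of \cite{NP}, in
which $L_v$ denotes the linearization of \eqref{eqSn} at $v$.

\begin{introtheorem}\label{thm:B}
For every $k\ge2$:
\begin{enumerate}
\item[(i)] the solution of \eqref{eq:w} and \eqref{eq:profile} is unique;
\item[(ii)] the kernel of $L_v$ in $H^1(\Sph^n)$ contains no nonzero
$\Gamma$-invariant function.
\end{enumerate}
\end{introtheorem}

Let us compare the two proofs. Both expand a kernel element in spherical
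harmonics of degrees $(j,\ell)$ on $\Sph^{k-1}\times\Sph^{k-1}$, and in both the
difficulty lies in the modes $(j,0)$ and $(0,j)$. We use the coordinate
$s=\log(|y'|/|y''|)$, in which the profile becomes a solution $U$ of an
equation on $\R$ with no first-order term. The rest of the proof differs from
\cite{NP} in three places.
\begin{itemize}
\item \emph{The mode $(0,0)$.} An energy identity shows that $U$ is log-concave
on $(0,\infty)$. A single comparison function then works for all $k$. This
replaces the phase-plane estimates and the case distinction of
\cite[Lemmas~4.1--4.5]{NP}.
\item \emph{The mode $(2,0)$.} One explicit test function replaces the singular
Sturm--Liouville theory and the reflection inequality of
\cite[Lemmas~8.1--8.2]{NP}.
\item \emph{The modes $(j,0)$ with $j\ge3$.} We join, by a partition of unity,
the two nonnegative forms supplied by the conformal modes $(1,1)$ and $(1,0)$.
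This requires only that the conformal solution of degree $(1,0)$ vanish near
$s=0$, which follows by comparing $U$ with a hyperbolic sine. The asymptotic
estimates on the amplitude and on the logarithmic derivative in
\cite[Lemmas~8.3--8.5]{NP} are no longer needed.
\end{itemize}

Several ingredients come from earlier work. From \cite{NP} we keep the
treatment of the modes with $j,\ell\ge1$, the convexity statement in
Lemma~\ref{lem:convex}(ii) and its relevance to degree two, and the shooting
approach to uniqueness. The pair $(U',\Phi)$ of Section~\ref{sec:radial} is,
in other variables, the one used there for $k=2,3$. Comparison with combinations
of a solution and its derivative goes back to Kwong \cite{Kwong} and Kwong and
Li \cite{KL}. Energy functions like the one in Lemma~\ref{lem:convex}(i) are a
standard tool for radial uniqueness problems \cite{KL,KT,SW}. The partition of
unity is used through the IMS localization formula \cite[Theorem~3.2]{CFKS}.
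Everything we need from these sources is proved below.

Section~\ref{sec:setting} states the result on the sphere, and
Section~\ref{sec:separation} reduces it to the line. The modes are treated in
Sections~\ref{sec:radial}--\ref{sec:onesided}. Theorems~\ref{thm:A} and
\ref{thm:B} are deduced in Section~\ref{sec:euclid}.

\section{The solution and the kernel on the sphere}\label{sec:setting}

We use the constants
\[
 b=p-1=\frac4{2k-3},\qquad \gamma=\frac{k-2}2,\qquad
 \beta=\frac1b=\gamma+\frac14,\qquad
 c=\frac{n(n-2)}{16}=\gamma(\gamma+1)+\frac3{16}.
\]
Fix a profile $w$ as in Definition~\ref{def} and set
\[
 x=|y'|^2-|y''|^2=\cos r,\qquad W(x)=w(r),\qquad
 Y=\frac{dW}{dx}=-\frac{w'(r)}{\sin r}.
\]
On $(-1,1)$ the function $W$ is odd and strictly increasing, while $Y$ is even,
positive and bounded. The linearization at $v=W(x)$ is
$L_v=-\Delta_g+4c(1-p|v|^b)$.

Every conformal vector field $\xi$ on $\Sph^n$ produces an element
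$\xi v+\frac{n-2}{2n}(\operatorname{div}\xi)v$ of $\ker L_v$. Take for $\xi$ the
gradients of $y'_i$ and $y''_a$, and the rotation of the $(y'_i,y''_a)$-plane.
Up to nonzero constants, the resulting kernel elements are
\begin{equation}\label{eq:conformal}
 y'_i\bigl[(1-x)Y-\beta W\bigr],\qquad
 y''_a\bigl[(1+x)Y+\beta W\bigr],\qquad
 y'_iy''_aY\qquad(1\le i,a\le k).
\end{equation}
The next statement is \cite[Theorem~2.1]{NP} with $k_0=32$.

\begin{theorem}\label{thm:sphere}
If $k\ge32$, the $k(k+2)$ functions \eqref{eq:conformal} are a basis of
$\ker_{H^1(\Sph^n)}L_v$.
\end{theorem}

\section{Separation of variables, quadratic forms and convexity}
\label{sec:separation}

\subsection{Reduction to the line}
Where $y'\ne0$ and $y''\ne0$, write
\[
 y=\Bigl(\sqrt{\tfrac{1+x}2}\,\theta,\ \sqrt{\tfrac{1-x}2}\,\omega\Bigr),\qquad
 x=\tanh s,\qquad s\in\R,\quad\theta,\omega\in\Sph^{k-1}.
\]
From now on $x$, $W$ and $Y$ are regarded as functions of $s$, a prime on a
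function of $s$ means $d/ds$, and unmarked integrals are over $\R$. Thus
$x'=1-x^2=\cosh^{-2}s$. The metric is
$g=\frac{1-x^2}4ds^2+\frac{1+x}2d\theta^2+\frac{1-x}2d\omega^2$, so
\[
 \frac{1-x^2}4\Delta_g=\partial_s^2-2\gamma x\,\partial_s
 +\frac{1-x}2\Delta_\theta+\frac{1+x}2\Delta_\omega .
\]
Conjugation removes the first-order term:
\[
 (\partial_s^2-2\gamma x\,\partial_s)\bigl[(\cosh s)^\gamma\phi\bigr]
 =(\cosh s)^\gamma\bigl[\phi''-\gamma^2\phi+\gamma(\gamma+1)(1-x^2)\phi\bigr].
\]
Accordingly, define
\[
 U=(\cosh s)^{-\gamma}W,\qquad M=\frac3{16}(1-x^2),\qquad
 N=c(1-x^2)|W|^b=c(\cosh s)^{-\nu}|U|^b,
\]
where $\nu=2-b\gamma=\frac{2k-2}{2k-3}\in(1,2]$. Equation \eqref{eqSn} becomes
\begin{equation}\label{eq:U}
 U''=(\gamma^2+M-N)U.
\end{equation}
The function $U$ is odd, bounded, of class $C^3$ and positive on $(0,\infty)$,
and $U'(0)>0$. We shall use the following two facts repeatedly:
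\begin{gather}
 M'=-2xM,\qquad (NU)'=pNU'-\nu xNU;\label{eq:MN}\\
 N/M=\tfrac{16c}3W^b\ \text{ is strictly increasing on }(0,\infty).
 \label{eq:ratio}
\end{gather}

Let $\lambda_j=j(j+k-2)$ be the eigenvalues of $-\Delta$ on $\Sph^{k-1}$, so that
$\lambda_1=k-1$, $\lambda_2=2k$ and $\lambda_3=3k+3$. Set
\begin{equation}\label{eq:H}
 H_{j\ell}=-\frac{d^2}{ds^2}+V_{j\ell},\qquad
 V_{j\ell}=\gamma^2+M-pN+\lambda_j\frac{1-x}2+\lambda_\ell\frac{1+x}2 .
\end{equation}
Let $X$ be the space of bounded, locally absolutely continuous functions with
$\phi'\in L^2(\R)$ and $\gamma\phi\in L^2(\R)$. For $k\ge3$ this is simply
$H^1(\R)$. The value $k=2$ is needed only for Theorem~\ref{thm:B}, and in that
case we consider only $j=\ell=0$. Put
\[
 Q_{j\ell}(\phi)=\int\bigl(\phi'^2+V_{j\ell}\phi^2\bigr)\quad(\phi\in X),\qquad
 K_{j\ell}=\{\phi\in X:\ H_{j\ell}\phi=0\}.
\]
The reflection $s\mapsto-s$ exchanges $K_{j\ell}$ and $K_{\ell j}$.

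Let $\psi\in\ker L_v$. By elliptic regularity $\psi\in C^2(\Sph^n)$. For spherical
harmonics $P$ and $\tilde P$ of degrees $j$ and $\ell$, the coefficient
$h(s)=\iint\psi\,P(\theta)\tilde P(\omega)\,d\theta\,d\omega$ is bounded, and
$h'=O(1/\cosh s)$ because $|\partial_s|_g=1/(2\cosh s)$. The formulas above
therefore give
\begin{equation}\label{eq:coeff}
 (\cosh s)^{-\gamma}h\in K_{j\ell}.
\end{equation}
Since $\psi$ is determined by its coefficients, it suffices to find the spaces
$K_{j\ell}$. For $k\ge3$ each has dimension at most one, because the Wronskian
of two elements is constant and integrable. The first and third families in
\eqref{eq:conformal} give the elements
\begin{align}
 \phi_{10}&=(\cosh s)^{-\gamma}\sqrt{1+x}\,\bigl[(1-x)Y-\beta W\bigr]
 =\frac{U'-(\beta+x/4)U}{\sqrt{1+x}}\in K_{10},\label{eq:phi10}\\
 \phi_{11}&=\sigma Y\in K_{11},\qquad\text{where }\sigma=(\cosh s)^{-k/2}.
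 \label{eq:phi11}
\end{align}
Both $\phi_{11}$ and $\phi_{11}''=V_{11}\phi_{11}$ are $O(e^{-k|s|/2})$, hence so
is $\phi_{11}'$.

\subsection{Two facts about quadratic forms}
The first is the classical inequality of Jacobi and Picone.

\begin{lemma}\label{lem:picone}
Let $G\ge0$ be locally Lipschitz on $\R$, with finitely many zeros. Suppose that
$H_{j\ell}G\ge\rho G$ in the sense of distributions on $\{G>0\}$, where
$\rho\ge0$ is locally bounded on that set. Then
$Q_{j\ell}(\phi)\ge\int\rho\phi^2$ for every $\phi\in X$ that vanishes at the
zeros of $G$.
\end{lemma}

\begin{proof}
If $\phi$ has compact support in $\{G>0\}$, test the inequality with $\phi^2/G$
and use $G'(\phi^2/G)'\le\phi'^2$. In general, multiply $\phi$ by cutoffs $\chi$
that vanish near the zeros of $G$ and near infinity, and apply Fatou's lemma.
The error $\int\chi'^2\phi^2$ tends to zero. Indeed, a cutoff at distance $R$
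contributes $O(1/R)$, since $\phi$ is bounded. A cutoff on an interval $I$
shrinking to a zero contributes $O(\int_I\phi'^2)$, since $\phi$ vanishes there.
\end{proof}

\begin{lemma}\label{lem:split}
If $X=X_+\oplus X_-$, with $Q_{j\ell}$ positive definite on $X_+$ and negative
definite on $X_-$, then $K_{j\ell}=\{0\}$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_++\phi_-\in K_{j\ell}$. Since $\phi',\phi''\in L^2$, we have
$\phi'\to0$ at $\pm\infty$. Integration by parts shows that $\phi$ is
$Q_{j\ell}$-orthogonal to $X$. Hence
$Q_{j\ell}(\phi_+)=Q_{j\ell}(\phi-\phi_-)=Q_{j\ell}(\phi_-)$, which forces
$\phi_+=\phi_-=0$.
\end{proof}

\subsection{Convexity properties of the profile}

\begin{lemma}\label{lem:convex}
Let $k\ge2$. On $(0,\infty)$:
\begin{enumerate}
\item[(i)] $\zeta:=U'/U$ decreases strictly from $+\infty$ to $-\gamma$;
\item[(ii)] $Y'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
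Both parts rest on one observation. Suppose that $F(0)\ge0$, that $F\to0$ at
$+\infty$, and that on $(0,\infty)$ the derivative $F'$ is a positive function
times a strictly decreasing one. Then $F>0$ on $(0,\infty)$, because for each
$s>0$ either $F'>0$ on $(0,s)$ or $F'<0$ on $(s,\infty)$.

(i) The limits follow from $\zeta=(1-x^2)Y/W-\gamma x$. Consider the energy
\[
 E=U'^2-\Bigl(\gamma^2+M-\frac2{p+1}N\Bigr)U^2 .
\]
We have $E(0)>0$ and $E\to0$ at $+\infty$. By \eqref{eq:U} and \eqref{eq:MN},
\[
 E'=2xMU^2\Bigl(1-\frac\nu{p+1}\,\frac NM\Bigr).
\]
The observation and \eqref{eq:ratio} give $E>0$. Therefore
\[
 \zeta'=\gamma^2+M-N-\zeta^2=-\frac E{U^2}-\frac{p-1}{p+1}N<0 .
\]

(ii) The function $F=\sigma^2Y'=\sigma\phi_{11}'-\sigma'\phi_{11}$ vanishes at $0$
and at $+\infty$. We have
\[
 \sigma''=\Bigl(\frac{k^2}4-\frac{k(k+2)}4(1-x^2)\Bigr)\sigma,\qquad
 \phi_{11}''=\Bigl(\frac{k^2}4+M-pN\Bigr)\phi_{11}.
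\]
Thus $F'=(1-x^2)\sigma^2Y\,(k+c-pcW^b)$, and the observation applies again.
\end{proof}

\section{The mode \texorpdfstring{$(0,0)$}{(0,0)}: radial nondegeneracy}
\label{sec:radial}

In this section $k\ge2$ is arbitrary. Equation \eqref{eq:U} and its derivative
give
\begin{equation}\label{eq:HU}
 H_{00}U=-bNU,\qquad H_{00}U'=x(2M-\nu N)U .
\end{equation}

\begin{lemma}\label{lem:tau}
There is $\tau>0$ such that $Q_{00}$ is positive definite on
$X_+=\{\phi\in X:\ \phi(\tau)=\phi(-\tau)=0\}$.
\end{lemma}

\begin{proof}
On $(0,\infty)$ we can write $H_{00}U'=-bNU\Phi$, with
\[
 \Phi=\beta x\Bigl(\nu-\frac{2M}N\Bigr).
\]
By \eqref{eq:ratio}, the factor in parentheses increases strictly, starting
from $-\infty$. Let $(0,s_1)$ be the interval on which it is negative. There
\[
 N<2M/\nu\le\gamma^2+M,
\]
because $\nu=2$ if $k=2$, while $\nu>1$ and $M<\gamma^2$ if $k\ge3$. So $U''>0$
on $(0,s_1)$. As $U$ is bounded and $U'(0)>0$, it follows that $s_1<\infty$ and
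$\zeta(s_1)>0=\Phi(s_1)$. On $[s_1,\infty)$ the function $\Phi$ increases
strictly, whereas $\zeta$ decreases to $-\gamma\le0$. Hence the two graphs cross
at a point $\tau>s_1$, at a height $m>0$, and
\begin{equation}\label{eq:cross}
 \zeta>m>\Phi\ \text{ on }(0,\tau),\qquad
 \zeta<m<\Phi\ \text{ on }(\tau,\infty).
\end{equation}

Consider the even function $G=\bigl|U'-m|U|\bigr|$. For $s>0$ it equals
$U|\zeta-m|$, so its only zeros are $\pm\tau$. By \eqref{eq:HU} and
\eqref{eq:cross},
\[
 H_{00}G=bNU\,|m-\Phi|>0\qquad\text{on }(0,\tau)\cup(\tau,\infty),
\]
and the right side is bounded near $0$. The corner at the origin adds to
$H_{00}G$ a Dirac mass of weight $2mU'(0)>0$. Thus Lemma~\ref{lem:picone} applies
with a function $\rho$ that is positive almost everywhere.
\end{proof}

\begin{proposition}\label{prop:radial}
For every $k\ge2$, $K_{00}=\{0\}$.
\end{proposition}

\begin{proof}
The positive and negative parts $U^\pm$ belong to $X$ and live on opposite
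half-lines. By \eqref{eq:HU}, $Q_{00}(U^\pm)=-b\int N(U^\pm)^2<0$, so $Q_{00}$ is
negative definite on their span $X_-$. Since $U(\pm\tau)\ne0$, we have
$X=X_+\oplus X_-$, and Lemma~\ref{lem:split} applies.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:B}(i).

\begin{lemma}\label{lem:unique}
For every $k\ge2$, at most one solution of \eqref{eq:w} satisfies
\eqref{eq:profile}.
\end{lemma}

\begin{proof}
For $a>0$, let $w_a(r)$ solve the equation in \eqref{eq:w} with $w_a(0)=a$ and
$w_a'(0)=0$. The quantity
\[
 \mathcal E=\frac12w_a'^2+c\Bigl(\frac{|w_a|^{p+1}}{p+1}-\frac{w_a^2}2\Bigr)
\]
is nonincreasing for $r\le\pi/2$. So $w_a$ exists on $[0,\pi/2]$, and $(w_a,w_a')$
is of class $C^1$ in $a$. Let $\Theta(r,a)$ be the continuous polar angle of the
nonzero vector $(w_a,-w_a')$, with $\Theta(0,a)=0$. Since $\partial_r\Theta=1$ at
the zeros of $w_a$, we have $\Theta(\pi/2,a)=\pi/2$ exactly when $\pi/2$ is the
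first zero of $w_a$. It suffices to prove that at every such $a$
\begin{equation}\label{eq:transversal}
 \partial_a\Theta(\pi/2,a)=\frac{\partial_aw_a(\pi/2)}{w_a'(\pi/2)}>0,
\end{equation}
for then $\Theta(\pi/2,\cdot)$ takes the value $\pi/2$ at most once.

Fix such an $a$. Then $\mathcal E\ge\mathcal E(\pi/2)>0$, so at each critical point
in $[0,\pi/2)$ we have $w_a>1$ and $w_a''<0$. Hence $w_a'<0$ on $(0,\pi/2]$. The odd
reflection of $w_a$ thus satisfies \eqref{eq:profile}, and we take it as our
profile. On $[0,\infty)$, the function $\phi=(\cosh s)^{-\gamma}\partial_aw_a$
solves $H_{00}\phi=0$ and is positive for large $s$. It is bounded, with
$\phi',\gamma\phi\in L^2(0,\infty)$. Integrating $(U'\phi-U\phi')'=bNU\phi$ gives
\[
 -U'(0)\phi(0)=b\int_0^\infty NU\phi .
\]
If $\phi(0)\ge0$, then $\phi$ must be negative somewhere, so it has two zeros
$0\le t_1<t_2$. The functions $\phi\mathbf 1_{(t_1,t_2)}$ and
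$\phi\mathbf 1_{(t_2,\infty)}$ span a plane in $X$ on which $Q_{00}$ vanishes.
This plane contains a nonzero function vanishing at $\pm\tau$, contrary to
Lemma~\ref{lem:tau}. So $\phi(0)<0$, which is \eqref{eq:transversal}.
\end{proof}

\section{The modes \texorpdfstring{$(1,0)$ and $(0,1)$}{(1,0) and (0,1)}}

For the rest of the proof of Theorem~\ref{thm:sphere} we assume $k\ge3$, so that
$X=H^1(\R)$. We already know that $\phi_{10}$ spans $K_{10}$, and that its
reflection spans $K_{01}$. We now locate its zero.

\begin{lemma}\label{lem:s0}
The function $\phi_{10}$ has exactly one zero $s_0$, and
\begin{equation}\label{eq:Q10}
 Q_{10}\ge0\quad\text{on }X_0=\{\phi\in X:\ \phi(s_0)=0\}.
\end{equation}
If $k\ge5$, then $0<s_0<\log(4k)/(k-2)$.
\end{lemma}

\begin{proof}
For $s\le0$, the first expression in \eqref{eq:phi10} is positive. For $s>0$, the
second has the sign of $\zeta-\beta-x/4$. By Lemma~\ref{lem:convex}(i), this
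decreases strictly from $+\infty$ to a negative limit. So there is exactly one
zero $s_0$, it is positive, and $\zeta(s_0)>\beta$. Lemma~\ref{lem:picone} with
$G=|\phi_{10}|$ and $\rho=0$ gives \eqref{eq:Q10}.

Let $\kappa=\sqrt{\gamma^2+3/16}$, so that $\beta^2-\kappa^2=(2k-5)/8>0$. By
\eqref{eq:U}, $U''\le\kappa^2U$ on $(0,\infty)$. Hence
$U'\sinh\kappa s-\kappa U\cosh\kappa s$, which vanishes at $0$, is nonincreasing.
This means that $\zeta\le\kappa\coth\kappa s$. At $s_0$ we obtain
$\beta<\kappa\coth\kappa s_0$, and so, for $k\ge5$,
\[
 e^{(k-2)s_0}<e^{2\kappa s_0}<\frac{\beta+\kappa}{\beta-\kappa}
 <\frac{4\beta^2}{\beta^2-\kappa^2}=\frac{2(2k-3)^2}{2k-5}<4k.\qedhere
\]
\end{proof}

\section{The modes \texorpdfstring{$(j,\ell)$ with $j,\ell\ge1$}{(j,l) with j,l>=1}}

\begin{lemma}\label{lem:mixed}
We have $Q_{11}\ge0$ on $X$ and $K_{11}=\R\phi_{11}$. For all other pairs with
$j,\ell\ge1$, $K_{j\ell}=\{0\}$.
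\end{lemma}

\begin{proof}
Since $\phi_{11}>0$ and $\dim K_{11}\le1$, the first two claims follow from
\eqref{eq:phi11} and Lemma~\ref{lem:picone}. For the other pairs
$V_{j\ell}>V_{11}$ everywhere, so $Q_{j\ell}$ is positive definite.
\end{proof}

\section{The modes \texorpdfstring{$(j,0)$ and $(0,j)$ with $j\ge2$}{(j,0) and (0,j) with j>=2}}
\label{sec:onesided}

By reflection, it is enough to consider $(j,0)$.

\begin{lemma}\label{lem:two}
For every $k\ge3$, $K_{20}=\{0\}$.
\end{lemma}

\begin{proof}
Since $V_{20}>V_{10}$, \eqref{eq:Q10} shows that $Q_{20}$ is positive definite on
$X_0$. Take the test function $\eta=e^s\phi_{11}$. It is positive, so
$X=X_0\oplus\R\eta$; note that $\eta$ and its first two derivatives decay
exponentially because $k\ge3$. Using $V_{20}-V_{11}=1-kx$ and
$\sigma'=-\frac k2x\sigma$, we find
\[
 H_{20}\eta=-e^s\bigl(2\phi_{11}'+kx\phi_{11}\bigr)=-2e^s\sigma Y'.
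\]
As $\sigma^2YY'$ is odd, Lemma~\ref{lem:convex}(ii) yields
\[
 Q_{20}(\eta)=-2\int e^{2s}\sigma^2YY'
 =-4\int_0^\infty\sinh(2s)\,\sigma^2YY'<0 .
\]
Lemma~\ref{lem:split} completes the proof.
\end{proof}

\begin{lemma}\label{lem:three}
If $k\ge32$ and $j\ge3$, then $Q_{j0}$ is positive definite. In particular,
$K_{j0}=\{0\}$.
\end{lemma}

\begin{proof}
Put $t=\max\{s-s_0,0\}$, $\chi_1=1/\cosh2t$ and $\chi_2=\tanh2t$. Then
\[
 \chi_1^2+\chi_2^2=1,\qquad \chi_1'^2+\chi_2'^2\le4\chi_1^2,\qquad\chi_2(s_0)=0.
\]
For $\phi\in X$, expanding the squares gives the localization formula
\[
 Q_{10}(\phi)=Q_{10}(\chi_1\phi)+Q_{10}(\chi_2\phi)
 -\int(\chi_1'^2+\chi_2'^2)\phi^2 .
\]
The second term is nonnegative by \eqref{eq:Q10}. In the first term we use
$V_{10}=V_{11}-\frac{k-1}2(1+x)$ and $Q_{11}\ge0$. Since $1+x=(1-x)e^{2s}$, the
result is
\[
 Q_{10}(\phi)\ge-\int\Bigl(\frac{k-1}2(1+x)+4\Bigr)\chi_1^2\phi^2
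 =-\int\Bigl(2+\frac{k+3}2e^{2s}\Bigr)\chi_1^2\,(1-x)\phi^2 .
\]
The maximum of $e^{2t}/\cosh^22t$ is $3\sqrt3/4<13/10$, attained at $e^{4t}=3$.
The quantity $\log(4k)/(k-2)$ decreases in $k$, so Lemma~\ref{lem:s0} gives
$e^{2s_0}<128^{1/15}<7/5$ for $k\ge32$. Hence $e^{2s}\chi_1^2<91/50$ on $\R$.
Finally, $V_{j0}\ge V_{30}=V_{10}+(k+2)(1-x)$. Therefore
\[
 Q_{j0}(\phi)\ge\Bigl(k-\frac{91}{100}(k+3)\Bigr)\int(1-x)\phi^2
 =\frac{9k-273}{100}\int(1-x)\phi^2 ,
\]
and $9k-273>0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:three} is the only step that needs $k$ to be large. We do not
claim that the threshold $32$ is optimal, and we do not settle full
nondegeneracy for $2\le k\le31$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Proposition~\ref{prop:radial} and Lemmas~\ref{lem:mixed}, \ref{lem:two} and
\ref{lem:three}, the only nonzero spaces $K_{j\ell}$ are $K_{10}$, $K_{01}$ and
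$K_{11}$, and each of them is a line. The spherical harmonics of degree one are
spanned by the $k$ coordinate functions. So \eqref{eq:coeff} shows that every
element of $\ker L_v$ is a combination of the functions \eqref{eq:conformal}.
These belong to the kernel, and are nonzero and mutually orthogonal in
$L^2(\Sph^n)$.
\end{proof}

\section{Nondegeneracy in Euclidean space}\label{sec:euclid}

Let $\Pi$ be the stereographic projection from $e_{n+1}$. By conformal covariance,
the map
\[
 \psi\longmapsto\Bigl(\frac2{1+|z|^2}\Bigr)^{\frac{n-2}2}\psi\circ\Pi^{-1}
\]
is an isomorphism of $H^1(\Sph^n)$ onto $D^{1,2}(\R^n)$. It sends $v$ to $u$ and
$\ker L_v$ onto $\ker L_u$. It also intertwines the two actions of the conformal
group, so the variations of $v$ along conformal vector fields are mapped onto
$\widetilde{\mathcal Z}_u$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The functions \eqref{eq:conformal} are such variations. Hence
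Theorem~\ref{thm:sphere} gives $\ker L_u=\widetilde{\mathcal Z}_u$, and this space
has dimension $k(k+2)$. The list \eqref{eq:basis} has
$1+n+k+k(k-1)=k(k+2)$ members, so it is enough to check that it spans
$\widetilde{\mathcal Z}_u$.

It omits two kinds of generators from \eqref{eq:generators}. The rotations within
$z'$ or within $z''$ give zero, by \eqref{eq:u}. The others are
$-2z_iZ_0+|z|^2Z_i$ with $k<i\le n$. For these indices, the vector field
$\xi=(1-|z|^2)\partial_{z_i}+2z_i\,z\cdot\nabla$ satisfies
\[
 \xi(|z'|^2)=4z_i|z'|^2,\qquad \xi(1+|z|^2)=2z_i(1+|z|^2).
\]
It therefore annihilates the argument of $w$ in \eqref{eq:u}, and
$\xi u=-(n-2)z_iu$. This says that $-2z_iZ_0+|z|^2Z_i=Z_i$, which is already in
the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Uniqueness was shown in Lemma~\ref{lem:unique}. A $\Gamma$-invariant element of
$\ker L_v$ has only a $(0,0)$ coefficient, and this vanishes by \eqref{eq:coeff}
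and Proposition~\ref{prop:radial}.
\end{proof}

\end{document}
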